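\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\bO}{\mathbf O}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\bf Optimal Decay Rates for the Linear System of Magnetoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.} We study a clamped, electrically conducting elastic body in a constant magnetic field. Its vibrations are damped only indirectly, by the Ohmic losses of the induced field. We prove that the energy of classical solutions is $O(t^{-1})$ in every smooth bounded domain of $\R^3$, whatever its shape or topology. If the field touches the boundary along a plane equator with contact of order $K$, and a nondegeneracy condition holds, the rate improves to $t^{-1-2/K}$. For bodies of revolution of this type the previous bound was $t^{-1/K}$. The proofs estimate the resolvent on the imaginary axis, and an asymptotic construction of modes shows that both rates are attained.

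\smallskip
\noindent{\it Keywords. Magnetoelasticity; Indirect damping; Polynomial stability; Resolvent estimate}

\smallskip
\noindent{\bf MSC (2020)}: 35B40, 35Q74, 47D06, 74F15, 93D20
}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected open set with $C^\infty$ boundary $\Gamma$ and outer unit normal $n$. We write $x=(x_1,x')$, and a prime always refers to the last two components. A conducting elastic body that fills $\Omega$ and lies in a constant magnetic field parallel to $e_1$ is governed by
\begin{equation}\label{sys}
\left\{\begin{aligned}
&u_{tt}=Lu+b\,(\curl B)\times e_1 &&\text{in }\Omega,\\
&B_t=-k\curl\curl B+b\curl(u_t\times e_1),\quad \dv B=0 &&\text{in }\Omega,\\
&u=0,\quad B\cdot n=0,\quad n\times\curl B=0 &&\text{on }\Gamma.
\end{aligned}\right.
\end{equation}
Here $u$ is the displacement, $B$ is the induced field, $b\ne0$, $k>0$, and $L=\Delta+(c^2-1)\nabla\dv$ is the Lam\'e operator. Shear waves have speed $1$ and pressure waves have speed $c>1$. The energy
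\[
E(t)=\tfrac12\big(\|\nabla u\|^2+(c^2-1)\|\dv u\|^2+\|u_t\|^2+\|B\|^2\big)
\]
satisfies $E'=-k\|\curl B\|^2$. Thus \eqref{sys} is indirectly damped in the sense of Russell \cite{Ru}. In many natural shapes, including the ball, the decay is not exponential. Our aim is to find the best decay rate for data in the domain of the generator.

We first review what is known. Andreou and Dassios \cite{AD} obtained polynomial decay in the whole space. For bounded simply connected domains, Perla Menzala and Zuazua \cite{PZ} proved that $E(t)\to0$, without a rate. Energy methods later gave rates for special shapes and more regular data, in two dimensions \cite{MR} and in three \cite{MS}.

The strongest result known to us is due to Duyckaerts \cite{Du}, who adapted the microlocal analysis of thermoelasticity in \cite{LZ,BL}. He assumes that $\Omega$ is simply connected and that $\Gamma$ has no contact of infinite order with its tangents. He shows that the decay is exponential exactly when certain ``resistant'' rays have bounded length. For data in the domain of the generator, his Theorem 2 and Remark 1.7 give $E(t)=O(t^{-1})$ if no resistant ray stays in $\Gamma$ forever. Otherwise they give $E(t)=O(t^{-1/K})$, where $K\ge2$ is an order of contact between $\Gamma$ and the field lines along such rays. This is $t^{-1/2}$ for the ball, and the exponent tends to zero as the body flattens. These works leave open whether there is a rate common to all domains, and what the optimal rates are.

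We answer the first question and determine the optimal common rate. In every smooth domain $E(t)=O(t^{-1})$ (Theorem \ref{thmA}), and there are smooth convex bodies in which nothing better holds. For domains with a plane equator of order $K$ we obtain $E(t)=O(t^{-1-2/K})$ (Theorem \ref{thmB}), and this is attained for each even $K$ (Theorem \ref{thmC}). In particular the exact rate for the ball is $t^{-2}$.

The strategy resembles that in the work of Deng, Kuang, Liu and Zhang \cite{DKLZ} on the regularity of two abstract coupled second order equations. They read a candidate resolvent exponent from the eigenvalue asymptotics. They prove it by contradiction, passing the dissipation to the undamped unknown through suitable combinations of the unknowns. The same eigenvalues then show optimality. In \eqref{sys} the operators do not commute, and the exponent is decided at the boundary. The combined unknowns are now the shear and pressure parts of the velocity, as in \cite{LZ,BL,Du}. The dissipation makes the shear part almost constant along the field and the pressure part almost constant across it. We show quantitatively that two such waves cannot cancel on $\Gamma$.

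Section 2 gives the functional setting, the two decay theorems and some tools. Sections 3 and 4 prove these theorems. Section 5 constructs the slowly damped modes and proves optimality. Examples are in Section 6, and Section 7 summarizes the rates.

\section{Preliminaries and main results}

Let $\mathcal K$ be the finite-dimensional space of fields with $\curl B=0$, $\dv B=0$ and $B\cdot n=0$. Set
\[
\mathcal M=\{B\in L^2(\Omega)^3:\ \dv B=0,\ B\cdot n=0,\ B\perp\mathcal K\}.
\]
On $\mathcal M$ one has $\|B\|_{H^1}\le C\|\curl B\|$; see \cite{ABDG}. We equip $\cH=H_0^1(\Omega)^3\times L^2(\Omega)^3\times\mathcal M$ with the norm whose square is $2E$. With $U=(u,v,B)$ and $v=u_t$, system \eqref{sys} becomes $U'=\cA U$, where
\begin{gather*}
\cA U=\big(v,\ Lu+b(\curl B)\times e_1,\ -k\curl\curl B+b\curl(v\times e_1)\big),\\
D(\cA)=\{U\in\cH:\ u,B\in H^2,\ v\in H_0^1,\ n\times\curl B=0\text{ on }\Gamma\}.
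\end{gather*}
We have
\begin{equation}\label{diss}
\re\langle\cA U,U\rangle_\cH=-k\|\curl B\|^2 .
\end{equation}
The equation $\cA U=F$ is solved uniquely for $v$, $B$ and $u$ in turn. Hence $\cA$ has a compact inverse and generates a contraction semigroup (cf.\ \cite{PZ}). We measure the decay by
\[
\cE(t):=\sup\{E(t):\ \|\cA U(0)\|_\cH\le1\}=\tfrac12\|e^{t\cA}\cA^{-1}\|^2 .
\]

\begin{remark}
If $\Omega$ is simply connected, then $\mathcal K=\{0\}$. In general the component of $B$ in $\mathcal K$ is constant in time and does not affect the other unknowns, so nothing is lost by removing it.
\end{remark}

\begin{definition}\label{def}
Let $K\ge2$ be even. We say that $\Omega$ has a \emph{plane equator of order $K$} if:
\begin{itemize}
\item[(G1)] $n_1=0$ on $\Gamma\cap\{x_1=0\}$, and $x_1n_1\ge c_0x_1^K$ on $\Gamma$ for some $c_0>0$;
\item[(G2)] the second fundamental form of $\Gamma$ is not zero at the points where $n=\pm e_1$, and $\nabla_\Gamma n_1\ne0$ at the points where $n_1^2=(1+c^2)^{-1}$.
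\end{itemize}
\end{definition}

For a convex body of revolution about the $x_1$-axis that is widest at $x_1=0$, (G1) holds with $K$ the order of contact of the field lines along the equator, provided this order is finite. Condition (G2) holds whenever the Gaussian curvature is positive off the equator.

The first main result needs no geometric hypothesis.

\begin{theorem}\label{thmA}
For every $\Omega$ we have $i\R\subset\rho(\cA)$ and $\|(i\lambda-\cA)^{-1}\|=O(\lambda^2)$ as $|\lambda|\to\infty$. Consequently $\cE(t)=O(t^{-1})$.
\end{theorem}

The second gives the dependence on the order of contact.

\begin{theorem}\label{thmB}
If $\Omega$ has a plane equator of order $K$, then $\|(i\lambda-\cA)^{-1}\|=O(|\lambda|^{2K/(K+2)})$. Consequently $\cE(t)=O(t^{-1-2/K})$.
\end{theorem}

\begin{remark}
The following computation suggests the exponents; the proofs do not use it. For plane waves $e^{ix\cdot\xi}$ with $|\xi|$ large, the shear and pressure eigenvalues are
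\[
\pm i|\xi|-\frac{b^2\xi_1^2}{2k|\xi|^2}+o(1),\qquad
\pm ic|\xi|-\frac{b^2|\xi'|^2}{2k|\xi|^2}+o(1).
\]
A shear wave of frequency $\lambda$ that is confined to $|x_1|\lesssim\tau$ is therefore damped at a rate of at least about $(\lambda\tau)^{-2}$. In a bounded domain $\tau\lesssim1$, and an equator of order $K$ confines waves to $\tau\approx\lambda^{-2/(K+2)}$. A similar anharmonic scaling occurs for degenerate viscous damping in \cite{LL}. The second angle in (G2) is the one at which a shear wave travelling across the field reflects into a pressure wave travelling along it.
\end{remark}

We close this section with the tools. The decay rates follow from the resolvent bounds by the next result.

\begin{lemma}[{\cite[Theorem 2.4]{BT}}]\label{BT}
Let $\cA$ generate a bounded $C_0$-semigroup on a Hilbert space, with $i\R\subset\rho(\cA)$, and let $\alpha>0$. Then $\|(i\lambda-\cA)^{-1}\|=O(|\lambda|^\alpha)$ if and only if $\|e^{t\cA}\cA^{-1}\|=O(t^{-1/\alpha})$.
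\end{lemma}

Throughout, $h=1/\lambda\to0^+$ and $P_\kappa=\kappa^2h^2\Delta+1$ for $\kappa\in\{1,c\}$. The norms of $L^2(\Omega)$ and $L^2(\Gamma)$ are $\|\cdot\|$ and $\|\cdot\|_\Gamma$. We put $\|y\|_m^2=\sum_{|\beta|\le m}\|(h\partial)^\beta y\|^2$, and $\|\cdot\|_{-m}$ is the norm dual to $\|\cdot\|_m$ on $H_0^m(\Omega)$. The notation $y=\bO(\delta)$ means that $\|y\|_m\le C_m\delta$ for every $m$. Unless otherwise stated, $O$ and $o$ refer to the $L^2$ norm. Recall the trace inequality $h^{1/2}\|y\|_\Gamma\le C\|y\|_1$.

Near $\Gamma$ we use the coordinates $x=\sigma-rn(\sigma)$, with $\sigma\in\Gamma$ and $0\le r<r_0$, so that $\partial_n=-\partial_r$. We use the semiclassical calculus on $\Gamma$ \cite[Chapter 14]{Zw}, with $r$ as a parameter and $\eta$ as the cotangent variable. Operators act on Cartesian components. Put $\Lambda_\Gamma=(-h^2\Delta_\Gamma)^{1/2}$. Then $q(\Lambda_\Gamma)$ belongs to the calculus if $q$ is smooth and is constant near $0$ and near $\infty$.

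A family $g$ on $\Gamma$ is called $O(\delta)$ \emph{on an open set} $\cU\subset T^*\Gamma$ if $\|Ag\|_\Gamma=O(\delta)$ for every $A$ of order zero with compact wave front set in $\cU$. All our families are polynomially bounded in $1/h$, and $\delta\ge h^2$. So this property is preserved by operators of the calculus, and it passes from $Ag$ to $g$ where $A$ is elliptic.

We need three Rellich-type identities, all obtained by integration by parts. Repeated indices are summed, and $Y$ and $\varphi$ are a smooth real vector field and a smooth real function. For scalar $y$, with $\ell_y=|y|^2-\kappa^2|h\nabla y|^2$,
\begin{multline}\label{R0}
\int_\Gamma 2\kappa^2\re(h\partial_ny\;Y\!\cdot h\nabla\bar y)+(Y\cdot n)\ell_y\\
=\int_\Omega 2\kappa^2\re(\partial_jY_l\,h\partial_jy\,h\partial_l\bar y)+\ell_y\dv Y+2\re(P_\kappa y\;Y\!\cdot\nabla\bar y).
\end{multline}
For a vector field $y$ with $(h^2L+1)y=hf$, set
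\[
G_{jm}=h\partial_jy_m,\qquad S_{jm}=G_{jm}+(c^2-1)\delta_{jm}\,h\dv y,\qquad e=S_{jm}\bar G_{jm}\ge|G|^2 .
\]
If $y=0$ on the part of $\Gamma$ in $\supp Y$, respectively in $\supp\varphi$, then
\begin{align}
\int_\Gamma(Y\cdot n)\,e&=\int_\Omega2\re\big(\partial_jY_l\,S_{jm}\bar G_{lm}+f_mY_l\bar G_{lm}\big)-(e-|y|^2)\dv Y,\label{R1}\\
\int_\Omega\varphi\,(e-|y|^2)&=-h\re\int_\Omega(\partial_j\varphi\,S_{jm}+\varphi f_m)\,\bar y_m .\label{R2}
\end{align}

Finally, we use the familiar fact that traces lose nothing in the hyperbolic region (cf.\ \cite{BLR}).

\begin{lemma}\label{trace}
If $y=\bO(\delta)$ and $P_\kappa y=\bO(h\delta)$, then $y|_\Gamma$ and $h\partial_ny|_\Gamma$ are $O(\delta)$ on $\{\kappa|\eta|<1\}$.
\end{lemma}
\begin{proof}
Take $q\in C_c^\infty([0,1/\kappa))$ equal to $1$ on a given compact subinterval $[0,s]$. Take a cutoff $\chi(r)$ equal to $1$ near $r=0$. The function $\tilde y=\chi q(\Lambda_\Gamma)y$ satisfies the same hypotheses as $y$, because the commutator gains a factor $h$. With $Y=n$ on $\Gamma$, identity \eqref{R0} gives
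\[
\kappa^2\|h\partial_n\tilde y\|_\Gamma^2+\|\tilde y\|_\Gamma^2-\kappa^2\|\Lambda_\Gamma\tilde y\|_\Gamma^2=O(\delta^2).
\]
The left side is coercive by the choice of $\supp q$.
\end{proof}

\section{Arbitrary domains}

This section proves Theorem \ref{thmA}. We begin with the spectrum. The next lemma is due to \cite{PZ} for simply connected domains; we include a short proof that covers all cases.

\begin{lemma}\label{spec}
$i\R\subset\rho(\cA)$.
\end{lemma}
\begin{proof}
As $\cA^{-1}$ is compact, it suffices to exclude $\cA U=i\lambda U$ with $U\ne0$ and $\lambda\in\R\setminus\{0\}$. By \eqref{diss} we would have $B=0$, hence $(L+\lambda^2)u=0$ and
\[
\curl(u\times e_1)=\partial_1u-e_1\dv u=0 .
\]
We may take $u$ real. Since $\partial_1u'=0$ and $u'|_\Gamma=0$, we get $u'=0$. The Lam\'e system then reads
\[
\nabla'\partial_1u_1=0,\qquad (c^2\partial_1^2+\Delta'+\lambda^2)u_1=0 .
\]
As $\Omega$ is connected and $u$ is analytic, $u_1=\ell(x_1)+a$ with $c^2\ell''+\lambda^2\ell=0$, $\partial_1a=0$ and $(\Delta'+\lambda^2)a=0$. If $\ell=0$, then $\partial_1u_1=0$ and $u=0$.

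Suppose $\ell\ne0$. Pick $y_0\in\R^2$ outside the projection of $\bar\Omega$, and maximize $x_1+c|x'-y_0|$ over $\bar\Omega$. Near a maximum point, $\Gamma$ is a graph $x_1=g(x')$. At that point $|\nabla g|=c$, $\nabla^2g\le0$ and $\Delta g<0$. The boundary condition gives $a=-\ell(g)$, so near the point
\[
\ell'(g)\Delta g=\ell''(g)\,(c^2-|\nabla g|^2).
\]
At the point itself this forces $\ell'(g)=0$, and hence $\ell''(g)\ne0$. Differentiating along $\nabla g$ there gives $c^2\Delta g=-2\nabla^2g(\nabla g,\nabla g)\ge0$, a contradiction.
\end{proof}

Let $\Lambda=(-L)^{1/2}$ with Dirichlet conditions, and let $\Pi$ be its spectral projection on $[\lambda-1,\lambda+1]$. By elliptic regularity, $\|\Pi g\|_m\le C_m\|g\|$. To a vector field $w$ we associate
\begin{equation}\label{comb}
\begin{gathered}
z=h\curl(w\times e_1),\qquad p=h\dv w,\qquad p_\pm=\tfrac12(p\mp ic\,h\partial_1p),\\
w_L=-c^2h\nabla p,\qquad w_T=w-w_L,\\
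z_T=h\partial_1w_T,\qquad z_L=h\partial_1w_L-pe_1 .
\end{gathered}
\end{equation}
Then $z=z_T+z_L$, $p=p_++p_-$ and $h\partial_1p=\frac ic(p_+-p_-)$. The following lemma transfers a weak bound on $z$ to each of the two waves.

\begin{lemma}\label{split}
Let $h^2\le\ve\le1$. Suppose that $w=\Pi w$, $\|w\|\le1$, and
\begin{equation}\label{hyp}
\|(h^2L+1)w\|=O(h\ve),\qquad \|z\|_{-1}=O(\ve).
\end{equation}
Then $w=\bO(1)$ and
\begin{gather}
P_1w_T=\bO(h\ve),\qquad P_cp=\bO(h\ve),\label{helm}\\
z_T=\bO(\ve),\qquad z_L=\bO(\ve),\label{small}\\
y_\pm:=(-ih\nabla\mp c^{-1}e_1)\,p_\pm=\bO(\ve).\label{ypm}
\end{gather}
\end{lemma}
\begin{proof}
Write $(h^2L+1)w=hf$. Since $f=\Pi f$, we have $f=\bO(\ve)$. Taking the divergence gives $P_cp=\bO(h\ve)$. Both $P_1w$ and $P_1w_L$ equal $-(c^2-1)h\nabla p+\bO(h\ve)$. This proves \eqref{helm}.

\emph{Step 1: high tangential frequencies.} Let $Z=\chi(r)q(\Lambda_\Gamma)$, where $\chi\in C_c^\infty([0,r_0))$, $q=0$ near $[0,N]$, and $q=1$ near $\infty$. For a fixed large $N$ we have $\|Zw\|\le\frac12\|h\nabla Zw\|$, and $Zw\in H_0^1$. The energy estimate and elliptic regularity give
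\[
\|Zw\|_{m+2}\le C\|(h^2L+1)Zw\|_m\le C\big(h\ve+h\|\tilde Zw\|_{m+2}+h^2\big),
\]
where $\tilde Z$ has the same form as $Z$, with slightly larger supports. Applying this twice gives $Zw=\bO(\ve)$.

\emph{Step 2: from weak to strong norms.} Let $y$ be $z_T$ or $z_L$. It is obtained by applying a semiclassical differential operator to $w$, and $P_\kappa y=\bO(h\ve)$ for $\kappa=1$ or $\kappa=c$, respectively. Step 1 shows that $h^{1/2}q(\Lambda_\Gamma)y|_\Gamma$ is $O(\ve)$ in every semiclassical Sobolev norm on $\Gamma$. In the same norms, $h^{1/2}(1-q)(\Lambda_\Gamma)y|_\Gamma$ is bounded by $C\|y\|_1$. The elliptic estimate for the Dirichlet problem therefore gives
\begin{equation}\label{boot}
\|y\|_m\le C_m(\|y\|_{m-1}+\ve),\qquad m\ge2 .
\end{equation}
By interpolation, $\|y\|_2\le C(\|y\|+\ve)$.

Given $\theta>0$, cut $y$ off in a boundary layer of width a small multiple of $h$, and mollify at a smaller multiple of $h$. This gives $\tilde y\in C_c^\infty(\Omega)$ with $\|y-\tilde y\|\le\theta\|y\|_1$ and $\|\tilde y\|_3\le C_\theta\|y\|$. Pairing $y$ with $\tilde y$ gives $\|y\|\le\theta\|y\|_1+C_\theta\|y\|_{-3}$. Taking $\theta$ small and using \eqref{boot}, we obtain
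\[
\|y\|_m\le C_m(\|y\|_{-3}+\ve)\quad\text{for all }m .
\]

\emph{Step 3: separation by the two speeds.} By \eqref{helm}, $P_cz=(1-c^2)z_T+\bO(h\ve)$. Since $c\ne1$ and $\|z\|_{-1}=O(\ve)$, both $z_T$ and $z_L=z-z_T$ are $O(\ve)$ in $\|\cdot\|_{-3}$. Step 2 now gives \eqref{small}. The components of $z_L=\bO(\ve)$ say that
\[
(c^2h^2\partial_1^2+1)p=\bO(\ve),\qquad h\partial_1h\nabla'p=\bO(\ve).
\]
Hence $h\nabla'p=-c^2h^2\partial_1^2h\nabla'p+\bO(\ve)=\bO(\ve)$, and \eqref{ypm} follows.
\end{proof}

Both theorems are proved by contradiction, starting from the next lemma. The reduction to a spectral window is a standard device; see \cite{CPSST}.

\begin{lemma}\label{seq}
Let $0<\alpha\le2$, and suppose that $\|(i\lambda-\cA)^{-1}\|$ is not $O(|\lambda|^\alpha)$. Then along a sequence $h\to0$ there are $\ve=o(h^{\alpha/2})$ and $w$ that satisfy the hypotheses of Lemma \ref{split}, with $\|w\|^2\to\frac12$.
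\end{lemma}
\begin{proof}
By complex conjugation we may take $\lambda\to+\infty$. There are $U=(u,v,B)\in D(\cA)$ with $\|U\|_\cH=1$ such that $F=(i\lambda-\cA)U$ satisfies $\|F\|_\cH\le\ve^2$, where $h^2\le\ve=o(h^{\alpha/2})$. By \eqref{diss}, $\|B\|_{H^1}=O(\ve)$.

The operator $\cA_0(u,v)=(v,Lu)$ is skew-adjoint in the elastic energy space, and $(i\lambda-\cA_0)(u,v)=O(\ve)$ in that space. The spectral projection of $-i\cA_0$ on $[\lambda-1,\lambda+1]$ therefore changes $(u,v)$ by $O(\ve)$. The projected vector has the form $((i\Lambda)^{-1}w,w)$, with $w=\Pi w$ and $\|(\Lambda-\lambda)w\|=O(\ve)$. This gives $2\|w\|^2\to1$, $\|v-w\|=O(\ve)$, and the first bound in \eqref{hyp}. The third equation gives
\[
b\,h\curl(v\times e_1)=iB+k\,h\curl(\curl B)-hF_3 .
\]
The right side is $O(\ve)$ in $\|\cdot\|_{-1}$, and so is $h\curl((v-w)\times e_1)$. This is the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
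By Lemmas \ref{BT} and \ref{spec}, only the resolvent bound remains. If it fails, Lemma \ref{seq} provides $w$ with $\ve=o(h)$. We show that $w=o(1)$, which is a contradiction.

Since $\partial_1w'=h^{-1}z'=o(1)$ and $w'|_\Gamma=0$, the Poincar\'e inequality gives $w'=o(1)$.

By \eqref{ypm}, the functions $e^{\mp ix_1/(ch)}p_\pm$ have gradient $o(1)$. As $\Omega$ is connected, they differ from bounded constants $\beta_\pm$ by $o(1)$ in $H^1(\Omega)$, and hence in $L^2(\Gamma)$. Put
\[
\ell(s)=ic\big(\beta_+e^{is/(ch)}-\beta_-e^{-is/(ch)}\big),\qquad a=(w_T)_1 .
\]
Then $(w_L)_1=-\ell(x_1)+o(1)$, both in $L^2(\Omega)$ and in $L^2(\Gamma)$. Using $w|_\Gamma=0$, \eqref{helm} and \eqref{small}, we get
\begin{equation}\label{aeq}
\|a-\ell(x_1)\|_\Gamma=o(1),\qquad \partial_1a=o(1),\qquad (h^2\Delta'+1)a=o(1).
\end{equation}

At a point where $x_1$ is maximal we have $n=e_1$, and $n$ is not constant on that component of $\Gamma$. So $\Gamma$ contains a patch $x_1=g(x')$ on which $0<|\nabla g|<c$, with a layer of $\Omega$ of fixed thickness below it. By the first two relations in \eqref{aeq}, $a=\ell(g(x'))+o(1)$ in this layer. Test the third relation against $\chi(x)e^{\mp ig(x')/(ch)}$, where $\chi\ge0$ is a nonzero test function in the layer. We obtain
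\[
\int\chi\,\big(1-c^{-2}|\nabla g|^2\big)\,\ell(g)\,e^{\mp ig/(ch)}\,dx=o(1).
\]
The terms containing $e^{\mp2ig/(ch)}$ tend to zero, since $\nabla g\ne0$. Therefore $\beta_\pm=o(1)$.

It follows that $(w_L)_1=o(1)$ and $\|a\|_\Gamma=o(1)$. Finally $\|a\|\le C(\|\partial_1a\|+\|a\|_\Gamma)=o(1)$, so $w_1=o(1)$.
\end{proof}

\section{Domains with a plane equator}

In this section $\Omega$ satisfies (G1) and (G2). We divide the proof of Theorem \ref{thmB} into two propositions, one for each wave.

Let $\Sigma=\{x':(0,x')\in\Gamma\}$. We claim that no point $x\in\Gamma$ with $x_1\ne0$ has $x'\in\Sigma$. By (G1), the segment from $x$ to $(0,x')$ enters $\Omega$ at once and cannot meet $\Gamma$ again while $x_1\neq0$. Near a point of the equator, $\Gamma$ is a graph over its tangent plane, and by (G1) its outward height decreases strictly with $|x_1|$. So the line through that point parallel to $e_1$ lies locally outside $\Omega$. This proves the claim. We can therefore fix a smooth real function $\psi(x')$ such that
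\begin{equation}\label{psi}
\psi=1\ \text{near }\Sigma,\qquad n_1^2<\tfrac12(1+c^2)^{-1}\ \text{on }\Gamma\cap\supp\psi .
\end{equation}

\begin{proposition}\label{press}
Let $w$ be as in Lemma \ref{split}, with $h\le\ve=o(h^{1/2})$. Then, for every multi-index $\beta$,
\[
(h\partial)^\beta p=o(1),\qquad \psi\,(h\partial)^\beta p=O(\ve).
\]
\end{proposition}
\begin{proof}
Let $X=e_1-n_1n$ be the tangential part of $e_1$. Define
\[
\mathcal V_\pm=\{(\sigma,\eta)\in T^*\Gamma:\ \eta=\pm c^{-1}d_\Gamma x_1\},\qquad \mathcal V=\mathcal V_+\cup\mathcal V_- .
\]
We first estimate the Cauchy data of $p$ near $\mathcal V$, and then pass to the interior.

\emph{Step 1: the shear wave on $\Gamma$.} Put $\Psi=w_T|_\Gamma$ and $N=h\partial_nw_T|_\Gamma$. On $\{|\eta|<1\}$, Lemma \ref{trace} shows that $\Psi$ and $N$ are $O(1)$, and that $z_T$ and $h\partial_nz_T$ are $O(\ve)$. We have $\partial_1=X+n_1\partial_n$ on $\Gamma$ and $P_1w_T=\bO(h\ve)$. Hence, on the same set,
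\[
z_T=hX\Psi+n_1N,\qquad h\partial_nz_T=hXN-n_1(1+h^2\Delta_\Gamma)\Psi+O(\ve).
\]
Eliminate $N$, and recall that $\Psi=c^2h\nabla p|_\Gamma$ because $w|_\Gamma=0$. This gives
\begin{equation}\label{Trel}
T\,(h\nabla p|_\Gamma)=O(\ve)\ \text{ on }\{|\eta|<1\},\qquad T=(hX)^2+n_1^2(1+h^2\Delta_\Gamma).
\end{equation}
The principal symbol of $T$ is $\mathsf t=n_1^2(1-|\eta|^2)-\eta(X)^2$. On $\mathcal V$ we have $|\eta|^2=(1-n_1^2)/c^2$ and $\eta(X)=\pm(1-n_1^2)/c$, so
\[
\mathsf t|_{\mathcal V}=\vartheta:=n_1^2-c^{-2}(1-n_1^2).
\]

Let $\cU_1=\{|\eta|<1,\ \mathsf t\ne0,\ \eta(X)\ne0\}$. By \eqref{Trel}, $h\nabla p|_\Gamma=O(\ve)$ on $\cU_1$. In particular $hXp=O(\ve)$ there, and $hX$ is elliptic on $\cU_1$. Thus
\begin{equation}\label{U1}
p,\ h\partial_np=O(\ve)\quad\text{on }\cU_1 .
\end{equation}
The set $\cU_1$ contains the part of $\mathcal V$ that lies over $\{n_1^2<(1+c^2)^{-1}\}$.

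\emph{Step 2: the remaining points.} Let $\cU_2=\{c|\eta|<1,\ n_1\ne0\}$. It contains the part of $\mathcal V$ over $\{n_1\ne0\}$. Apply Lemma \ref{trace} with $\kappa=c$ to $p_\pm$ and to $y_\pm$. On $\cU_2$ we get $p_\pm=O(1)$ and, for each real tangent field $Y$,
\begin{equation}\label{M}
M_Y^\pm p_\pm=O(\ve),\qquad h\nabla p=\tfrac ic(p_+-p_-)e_1+O(\ve),
\end{equation}
where $M_Y^\pm=-ihY\mp c^{-1}Y_1$.

The function $\mathsf t-\vartheta$ vanishes on $\mathcal V_\pm$, so it is a combination of symbols of the operators $M_Y^\pm$. Hence $Tp_\pm=\vartheta p_\pm+O(\ve)$ on $\cU_2$, and \eqref{Trel} gives $\vartheta(p_+-p_-)=O(\ve)$. Applying $-ihY$ and using \eqref{M}, we also get $\vartheta Y_1(p_++p_-)=O(\ve)$. Choose $Y=e_j-n_jn$ with $j=2,3$, for which $Y_1=-n_1n_j$. We conclude that
\[
\phi_j\,p_\pm=O(\ve)\ \text{ on }\cU_2,\qquad \phi_j:=\vartheta n_j,\quad j=2,3 .
\]

Let $g=Ap_\pm$, where $A$ has order zero and compact wave front set in $\cU_2$. Let $M=M_Y^\pm$ with $Y=\nabla_\Gamma\phi_j$. Since $h\le\ve$, the functions $\phi_jg$, $Mg$ and $M^*g$ are $O(\ve)$ in $L^2(\Gamma)$. As $[M,\phi_j]=-ih|\nabla_\Gamma\phi_j|^2$,
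\[
h\,\big\||\nabla_\Gamma\phi_j|\,g\big\|_\Gamma^2\le\|\phi_jg\|_\Gamma\big(\|Mg\|_\Gamma+\|M^*g\|_\Gamma\big)=O(\ve^2)=o(h).
\]
The functions $\phi_2$ and $\phi_3$ vanish together only where $n'=0$ or $\vartheta=0$. So (G2) says precisely that $\sum_j(\phi_j^2+|\nabla_\Gamma\phi_j|^2)>0$ on $\Gamma$. Thus $g=o(1)$, and by \eqref{M}
\begin{equation}\label{U2}
p,\ h\partial_np=o(1)\quad\text{on }\cU_2 .
\end{equation}

\emph{Step 3: the interior.} Choose $Q$ on $\Gamma$ that is microlocally equal to $1$ near $\mathcal V$ and has compact wave front set in $\cU_1\cup\cU_2$. By \eqref{psi} we can arrange that the wave front set of $\psi Q$ lies in $\cU_1$.

By \eqref{ypm}, $(-ihY\mp c^{-1}Y(x_1))p_\pm=\bO(\ve)$ in the collar, for every field $Y$ tangent to the level sets of $r$. For small $r$ this system is elliptic, including at infinity, outside a small neighborhood of $\mathcal V_\pm$. Let $\chi(r)$ have small support and equal $1$ near $r=0$. Then
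\[
\chi(1-Q)p=\bO(\ve),\qquad [P_c,\chi(1-Q)]p=\bO(h\ve),
\]
because the commutator gains a factor $h$ and is microlocally supported away from $\mathcal V$. So $\tilde p=p-\chi(1-Q)p$ satisfies
\[
\tilde p-p=\bO(\ve),\qquad P_c\tilde p=\bO(h\ve),\qquad h\nabla'\tilde p=\bO(\ve).
\]
Its Cauchy data on $\Gamma$ are $Qp$ and $Qh\partial_np$.

Apply \eqref{R0} to $\tilde p$ with $Y=\zeta(x')^2x_1e_1$, where $\zeta=1$ or $\zeta=\psi$. The right side equals
\[
\|\zeta\tilde p\|^2+c^2\|\zeta h\partial_1\tilde p\|^2+O\big(\ve^2+\ve\|\zeta h\partial_1\tilde p\|\big).
\]
Hence
\[
\|\zeta p\|+\|\zeta h\partial_1p\|\le C\big(\ve+\|\zeta Qp\|_\Gamma+\|\zeta h\nabla_\Gamma Qp\|_\Gamma+\|\zeta Qh\partial_np\|_\Gamma\big).
\]
By \eqref{U1} and \eqref{U2}, the right side is $o(1)$ for $\zeta=1$ and $O(\ve)$ for $\zeta=\psi$. The same bounds then hold for $\zeta p_\pm$. The higher derivatives follow from \eqref{ypm}.
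\end{proof}

\begin{proposition}\label{shear}
Let $\chi(x_1)$ be a fixed smooth real function and let $h\le\delta\le1$. Suppose that $y=\bO(1)$, that $y=0$ on $\Gamma\cap\supp\chi$, and that
\[
(h^2L+1)y=O(h\delta),\qquad h\partial_1y=O(\delta),\qquad h\dv y=O(\delta).
\]
Then $\|\chi x_1^{K/2}y\|=O(\delta)$.
\end{proposition}
\begin{proof}
In the notation of \eqref{R1}, the functions $f$, $G_{1m}$ and $S_{1m}$ are $O(\delta)$. By \eqref{R2},
\begin{equation}\label{lag}
\int_\Omega\varphi\,(e-|y|^2)=O(h\delta)=O(\delta^2)
\end{equation}
for each fixed $\varphi(x_1)$ supported in $\supp\chi$. Put $\rho=\chi x_1^{K/2}$. Using (G1) and \eqref{R1} with $Y=\chi^2x_1e_1$, we obtain
\[
c_0\int_\Gamma\rho^2e\le\int_\Gamma\chi^2x_1n_1\,e=O(\delta^2).
\]
Next take $Y=\rho^2\,(0,x')$ in \eqref{R1}. Since $\sum_{j\ge2}S_{jm}\bar G_{jm}=e-S_{1m}\bar G_{1m}$, we find
\[
\int_\Omega\rho^2e\le C\int_\Gamma\rho^2e+C\delta\|\rho G\|+C\delta^2 .
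\]
As $e\ge|G|^2$, it follows that $\int_\Omega\rho^2e=O(\delta^2)$. Now use \eqref{lag} with $\varphi=\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that the resolvent bound fails. Lemma \ref{seq} gives $w$ with $\ve=o(h^{K/(K+2)})$. We may enlarge $\ve$ so that $\ve\ge h$. Since $K\ge2$, Proposition \ref{press} applies.

In particular $h\partial_1w=z+pe_1=o(1)$ and $h\dv w=o(1)$. Proposition \ref{shear}, with $y=w$, $\chi=1$ and a suitable $\delta=o(1)$, gives
\begin{equation}\label{off}
x_1^{K/2}w=o(1).
\end{equation}

It remains to estimate $w$ near the plane $x_1=0$. Take $\psi_0(x')$ equal to $1$ near $\Sigma$ and supported in $\{\psi=1\}$, and set $y=w_T+\psi_0w_L$. Then $y=0$ on $\Gamma\cap\{|x_1|\le s_0\}$ for some $s_0>0$. We have $h\dv w_T=P_cp$ and $(h^2L+1)w_L=P_cw_L$. So Lemma \ref{split} and Proposition \ref{press} give
\[
(h^2L+1)y=O(h\ve),\qquad h\partial_1y=O(\ve),\qquad h\dv y=O(\ve).
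\]
Let $\chi\in C_c^\infty(-s_0,s_0)$ equal $1$ near $0$. By Proposition \ref{shear}, $\|x_1^{K/2}\chi y\|=O(\ve)$. Also $\|h\partial_1(\chi y)\|=O(\ve)$, and $\chi y$ extends by zero to an element of $H^1(\R^3)$.

On $\R$ we have $\|g\|\le C(\|g'\|+\|s^{K/2}g\|)$. Rescaling by $h^{2/(K+2)}$ and integrating in $x'$ gives
\[
\|\chi y\|\le Ch^{-K/(K+2)}\big(\|h\partial_1(\chi y)\|+\|x_1^{K/2}\chi y\|\big)=o(1).
\]
Since $w-y=(1-\psi_0)w_L=o(1)$, this and \eqref{off} give $w=o(1)$, a contradiction. Lemma \ref{BT} gives the decay rate.
\end{proof}

\section{Asymptotic modes and optimality}

We now construct elastic modes that are almost undamped and show that the two rates cannot be improved.

\subsection{From elastic modes to the resolvent}

The argument below is of the type used for lower bounds in \cite{CPSST}.

\begin{lemma}\label{lower}
Let $h^2\le\delta\to0$. Suppose that $w\in H^2\cap H_0^1$ satisfies
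\begin{equation}\label{qm}
\|w\|=1,\qquad \|(h^2L+1)w\|=O(h\delta^2),\qquad \|h\curl(w\times e_1)\|=O(\delta).
\end{equation}
Then $\|(i\lambda-\cA)^{-1}\|\ge C^{-1}\delta^{-2}$.
\end{lemma}
\begin{proof}
By the spectral theorem, $\|w-\Pi w\|_1=O(\delta^2)$. So we may assume that $w=\Pi w$, and apply Lemma \ref{split} with $\ve=\delta$. For $y=z_T$ or $y=z_L$, the corresponding $\kappa$, and any $B\in H^1(\Omega)^3$,
\[
\langle y,B\rangle=\langle P_\kappa y,B\rangle+\kappa^2h\langle h\nabla y,\nabla B\rangle-\kappa^2h\int_\Gamma h\partial_ny\cdot\bar B .
\]
Split $h\partial_ny$ by a smooth function of $\Lambda_\Gamma$ that cuts off near $1/(2c)$. The low part is $O(\delta)$ in $L^2(\Gamma)$, by Lemma \ref{trace}. The high part is $O(h^{-1/2}\delta)$ in $L^2(\Gamma)$, and hence $O(\delta)$ in the usual space $H^{-1/2}(\Gamma)$. Therefore
\[
|\langle\curl(w\times e_1),B\rangle|\le C\delta\|B\|_{H^1}.
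\]

Let $U=(w/(i\lambda),w,0)$, whose norm is comparable to $1$, and let $\tilde U=(\tilde u,\tilde v,\tilde B)=(i\lambda-\cA)^{-1}U$. The operator $i\lambda-\cA_0$ maps $(w/(i\lambda),w)$ to $(0,i\lambda(h^2L+1)w)$, which is $O(\delta^2)$. Integration by parts and \eqref{diss} give
\[
\|U\|_\cH^2=\langle(i\lambda-\cA)\tilde U,U\rangle_\cH\le C\delta^2\|\tilde U\|_\cH+C\delta\|\curl\tilde B\|,
\qquad k\|\curl\tilde B\|^2\le C\|\tilde U\|_\cH .
\]
Hence $\delta^2\|\tilde U\|_\cH\ge C^{-1}$.
\end{proof}

\subsection{Asymptotic forms of the modes}

We say that $\Omega$ has \emph{profile} $R$ on an interval $I$ if $\Omega\cap\{x_1\in I\}=\{x_1\in I,\ |x'|<R(x_1)\}$. We consider three cases.
\begin{itemize}
\item[(a)] $\Omega$ is the unit ball.
\item[(b)] Near $0$, $\Omega$ has a profile $R(s)=1-R_0s^K+O(s^{K+1})$, with $R_0>0$ and $K\ge4$ even.
\item[(c)] On $I=(-1-s_0,1+s_0)$, for some $s_0>0$, $\Omega$ has the profile $R=(1+V)^{-1/2}$. Here $V(s)=0$ for $|s|\le1$ and $V(s)=e^{-1/(|s|-1)}$ for $|s|>1$.
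\end{itemize}
Set $\alpha=1$, $\alpha=2K/(K+2)$ and $\alpha=2$ in these cases, respectively.

\begin{proposition}\label{modes}
In each case there are frequencies $\lambda_j\to\infty$, with $\lambda_{j+1}/\lambda_j\to1$, and fields $w_j$ that satisfy \eqref{qm} with $\delta=h^{\alpha/2}$.
\end{proposition}
\begin{proof}
All the modes will be divergence free. For such fields $Lw=\Delta w$ and $\curl(w\times e_1)=\partial_1w$.

\emph{Case (a).} Let $\lambda_j$ be the first positive zero of the spherical Bessel function $\mathsf j_j$, so that $\lambda_j/j\to1$. Put $\mathsf Y=((x_2+ix_3)/|x|)^j$. The field $w=\mathsf j_j(\lambda_j|x|)\,x\times\nabla\mathsf Y$ is an exact Dirichlet eigenfunction of $L$. Identity \eqref{R1}, with $Y=x_1e_1$ and with $Y=x$, gives
\[
2\|h\partial_1w\|^2=\int_\Gamma x_1^2\,e,\qquad 2\|w\|^2=\int_\Gamma e .
\]
On $\Gamma$, $e$ is proportional to $|\nabla_\Gamma\mathsf Y|^2=j^2(1-x_1^2)^{j-1}(1+x_1^2)$. Hence $\|h\partial_1w\|^2\le Cj^{-1}\|w\|^2$.

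\emph{Setting for (b) and (c).} We use an adiabatic expansion of the classical bouncing ball type \cite{BB}. Let $\mathcal B$ be the Dirichlet operator $-\Delta$ on the unit disc $\mathbb D$, acting on rotation invariant azimuthal vector fields. Its eigenvalues are simple and equal $\mu_j^2$, where $\mu_j$ are the positive zeros of $J_1$. In particular $\mu_{j+1}-\mu_j\to\pi$.

Fix $j$, put $\hbar=1/\mu_j$, and let $\phi$ be the real normalized eigenfunction. Let $\mathcal G$ be the inverse of $\hbar^2\mathcal B-1$ on $\phi^\perp$, extended by $\mathcal G\phi=0$. By the spectral gap and elliptic regularity, $\hbar\mathcal G$ is uniformly bounded on each semiclassical Sobolev space $H^m_\hbar(\mathbb D)$.

We look for
\[
w=\big(0,\ R(s)^{-1}W(s,x'/R(s))\big),\qquad s=x_1,
\]
where $W(s,\cdot)$ is rotation invariant, azimuthal, and zero on $\partial\mathbb D$. The map $W\mapsto w$ preserves $L^2$ norms. It turns $\partial_1$ into $\partial_s-aD$, where $a=R'/R$, $D=1+\mathsf y\cdot\nabla_{\mathsf y}$, and $\mathsf y$ is the variable in $\mathbb D$. With $V=R^{-2}-1$, the operator $-\hbar^2\Delta-1-\nu$ becomes
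\begin{gather*}
\mathcal P=R^{-2}(\hbar^2\mathcal B-1)+(-\hbar^2\partial_s^2+V-\nu)+\mathcal C,\\
\mathcal C=\hbar(2a\partial_s+a')\,\hbar D-a^2(\hbar D)^2 .
\end{gather*}
We shall take $\lambda_j=\sqrt{1+\nu}/\hbar$ with a real $\nu=o(1)$. It suffices to achieve $\mathcal PW=O(\hbar\delta^2)$ and $\hbar(\partial_s-aD)W=O(\delta)$, relative to $\|W\|$, with $\delta=\hbar^{\alpha/2}$.

\emph{Case (b).} Extend $R$ from a neighborhood of $0$ to a smooth positive function on $\R$ that is constant near infinity. Put
\[
\tau=\hbar^{2/(K+2)},\qquad s=\tau\varsigma,\qquad \nu=\delta^2\nu_* .
\]
Then $\delta^2=\tau^K=\hbar^2/\tau^2$ and $\delta^2/\hbar=\tau^{K/2-1}\le\tau$. Let $\mathcal S$ be the class of families that are bounded in the Schwartz space in $\varsigma$, with values in every $H^m_\hbar(\mathbb D)$. Taylor's formula gives
\[
\mathcal P=R^{-2}(\hbar^2\mathcal B-1)+\delta^2(\mathcal L-\nu_*+\tau\mathcal Q),\qquad \mathcal L=-\partial_\varsigma^2+2R_0\varsigma^K,
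\]
where $\mathcal Q$ maps $\mathcal S$ to itself. Let $\chi_0$ be the normalized ground state of $\mathcal L$, with eigenvalue $\nu_0$. The inverse of $\mathcal L-\nu_0$ on $\chi_0^\perp$ preserves the Schwartz class.

For $W=\chi_0\phi$ and $\nu_*=\nu_0$ we have $\mathcal PW\in\delta^2\tau\mathcal S$. Suppose that, for some $m\ge1$,
\[
\mathcal PW=\delta^2\tau^mF,\qquad F\in\mathcal S,\qquad W-\chi_0\phi\in\tau\mathcal S,\qquad \nu_*-\nu_0=O(\tau).
\]
Write $\langle F,\phi\rangle_{L^2(\mathbb D)}=\nu'\chi_0+F_0$ with $F_0\perp\chi_0$. Replace $\nu_*$ by $\nu_*+\tau^m\nu'$, and replace $W$ by
\[
W-\tau^m\big((\mathcal L-\nu_0)^{-1}F_0\big)\phi-\delta^2\tau^mR^2\mathcal GF .
\]
The last term lies in $\tau^{m+1}\mathcal S$. The three changes cancel $\delta^2\tau^mF$ and leave a remainder in $\delta^2\tau^{m+1}\mathcal S$. All quantities stay real and the boundary condition is kept.

We stop when $\tau^m\le\hbar$, and cut $W$ off outside a fixed small interval in $s$, at a cost $O(\hbar^\infty)$. Finally, $\hbar(\partial_s-aD)W=O(\hbar/\tau+\tau^{K-1})=O(\delta)$.

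\emph{Case (c).} Let $\chi>0$ be the normalized Dirichlet ground state of $-\hbar^2\partial_s^2+V$ on $I$, and let $\nu$ be its eigenvalue. Comparison with the interval $(-1,1)$ gives $\nu\le\pi^2\hbar^2/4$, so $\|\chi'\|\le\pi/2$.

Fix a small $\theta>0$. The three levels $V=\hbar^{2-\theta/3}$, $V=\hbar^{2-2\theta/3}$ and $V=\hbar^{2-\theta}$ lie at mutual distances of order $1/|\log\hbar|$. Beyond the first level, $\chi''\ge\frac12\hbar^{-\theta/3}\chi$. So $\chi$ and its derivatives are $O(\hbar^\infty)$ beyond the second level, and we cut $\chi$ off between the second and the third.

On the remaining support, $V$, $a$ and each of their derivatives are $O(\hbar^{2-2\theta})$. The equation for $\chi$ then gives $\|\chi^{(m)}\|=O(\hbar^{-m\theta})$. Set
\[
W=\chi\phi+W_1,\qquad W_1=-R^2\mathcal G\,\mathcal C(\chi\phi).
\]
Then $W_1$ and its first two $s$-derivatives are $O(\hbar^{2-C\theta})$ in $L^2(I;H^2_\hbar(\mathbb D))$, with an absolute constant $C$. Since $\langle D\phi,\phi\rangle=0$,
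\[
\mathcal PW=-a^2\chi\,\langle(\hbar D)^2\phi,\phi\rangle\,\phi+(-\hbar^2\partial_s^2+V-\nu+\mathcal C)W_1+O(\hbar^\infty)=O(\hbar^{4-C'\theta}),
\]
with $C'$ also absolute. For small $\theta$ this is $O(\hbar^3)$. Moreover $\hbar(\partial_s-aD)W=O(\hbar)$, as required for $\delta=\hbar$.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thmC}
For large $t$ we have $\cE(t)\ge C^{-1}t^{-2}$ in case (a), $\cE(t)\ge C^{-1}t^{-1-2/K}$ in case (b), and $\cE(t)\ge C^{-1}t^{-1}$ in case (c).
\end{theorem}
\begin{proof}
We argue as in \cite{BD}. Put $\mathcal R=(i\lambda-\cA)^{-1}$. From the identity
\[
\mathcal R=\int_0^te^{-i\lambda s}e^{s\cA}\,ds+e^{-i\lambda t}e^{t\cA}\mathcal R
\]
we get $\|\mathcal R\|\le t+\|e^{t\cA}\cA^{-1}\|\,(1+\lambda\|\mathcal R\|)$. Thus, if $\lambda\ge1$ and $\|\mathcal R\|>2t+1$, then $\|e^{t\cA}\cA^{-1}\|>1/(2\lambda)$.

By Lemma \ref{lower} and Proposition \ref{modes}, $\|(i\lambda_j-\cA)^{-1}\|\ge C^{-1}\lambda_j^\alpha$. Since $\lambda_{j+1}/\lambda_j\to1$, for each large $t$ there is $\lambda_j\le Ct^{1/\alpha}$ at which this lower bound exceeds $2t+1$. Hence $\cE(t)\ge C^{-1}t^{-2/\alpha}$.
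\end{proof}

\section{Applications}

We apply the theorems to some standard shapes. The notation $\asymp$ means bounds from above and below for all large $t$.

\medskip
\noindent Example 1. For the unit ball, $x_1n_1=x_1^2$ and the curvature is positive. Theorems \ref{thmB} and \ref{thmC} give
\[
\cE(t)\asymp t^{-2}.
\]
The bound in \cite{Du} is $O(t^{-1/2})$.

\medskip
\noindent Example 2. Let $\Omega=\{|x'|^2+x_1^K<1\}$, with $K\ge4$ even. Then $x_1n_1$ is comparable to $x_1^K$, and the Gaussian curvature is positive off the equator. The profile is $(1-s^K)^{1/2}$, so we are in case (b), and
\[
\cE(t)\asymp t^{-1-2/K}.
\]
The bound in \cite{Du} is $O(t^{-1/K})$.

\medskip
\noindent Example 3. The profile in case (c) is concave if $s_0$ is small. It can therefore be closed by two caps to form a smooth convex capsule with a cylindrical waist. Theorems \ref{thmA} and \ref{thmC} give
\[
\cE(t)\asymp t^{-1}.
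\]
So Theorem \ref{thmA} is optimal even among convex bodies. This domain has contacts of infinite order and is not covered by \cite{Du}.

\medskip
\noindent Example 4. A centered ellipsoid with a principal axis along $e_1$ satisfies (G1) and (G2) with $K=2$. So does a centered ring torus with axis $e_1$. For the torus, $n=\pm e_1$ on two circles, where one principal curvature is nonzero. In both cases $\cE(t)=O(t^{-2})$. The torus is not simply connected, and the solution converges to the static field given by the component of $B(0)$ in $\mathcal K$.

\section{Conclusion}

The magnetic field damps a clamped elastic body at a polynomial rate that does not degenerate with the geometry. The best rate valid in all smooth domains is $t^{-1}$. The best rate valid in all domains with a plane equator of order $K$ is $t^{-1-2/K}$. Table \ref{tab} collects the results.

\begin{table}[h]
\centering
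\caption{Resolvent growth and energy decay for \eqref{sys}.}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
\hline
Domain & Resolvent & Energy & Attained by\\
\hline
Arbitrary & $O(\lambda^2)$ & $O(t^{-1})$ & Example 3\\
Plane equator, $K\ge4$ & $O(|\lambda|^{2K/(K+2)})$ & $O(t^{-1-2/K})$ & Example 2\\
Plane equator, $K=2$ & $O(|\lambda|)$ & $O(t^{-2})$ & Example 1\\
\hline
\end{tabular}
\end{table}

An individual domain in one of these classes may decay faster. For instance, the decay is exponential under the ray condition of \cite{Du}. We have not determined the exact rate for each individual domain.

\end{document}
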